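# Guessing is strictly stronger than Tukey maximality for ultrafilters on ω

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benhamou and Wu introduced two guessing principles for ultrafilters on $\omega$, with $\diamondsuit^p\Rightarrow\diamondsuit^-\Rightarrow$ Tukey-top. They showed by forcing that the first implication can be strict, and conjectured that the second can be reversed in some model. We refute this conjecture by constructing, in ZFC, a Tukey-top ultrafilter that fails $\diamondsuit^-$. We also show that the equivalence of $\diamondsuit^-$ and $\diamondsuit^p$ is independent of ZFC: it holds in the Sacks model and fails if $\mathfrak d=\mathfrak c$ or $\operatorname{cov}(\mathcal N)=\mathfrak c$. Finally, we answer questions of Steel and of Benhamou and LeClair about the set of guessed reals.

## 1. Introduction

### Definitions

Throughout, $I$ is a countably infinite set and a *real* is an element of $2^\omega$. An ultrafilter $U$ on $I$ is *Tukey-top* if there are $X_\xi\in U$, for $\xi<\mathfrak c$, such that $\bigcap_{\xi\in K}X_\xi\notin U$ for every infinite $K\subseteq\mathfrak c$. This is equivalent to having the largest Tukey type [I].

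A *scheme* on $I$ is a function $a$ from $I$ into the countable set
$$J=\{(n,A): n<\omega,\ A\subseteq\{0,1\}^n\}.$$
Write $a(i)=(f_a(i),\mathcal A^a_i)$ and $\pi_a(i)=|\mathcal A^a_i|$. For $x\in2^\omega$ and $g\in\omega^\omega$, put
$$B^a_x=\{i: x{\restriction}f_a(i)\in\mathcal A^a_i\},\qquad D^a_g=\{i:f_a(i)>g(\pi_a(i))\},\qquad \mathcal S_a=\{D^a_g:g\in\omega^\omega\}.$$

The scheme is *$U$-admissible* if $\mathcal S_a\subseteq U$. This is the condition $\operatorname{sky}([\pi_a]_U)<\operatorname{sky}([f_a]_U)$ of [BW], and it suffices to check it for nondecreasing $g$. Let
$$T_a(U)=\{x\in2^\omega:B^a_x\in U\}.$$
We say that $U$ *guesses* $T$ if $T\subseteq T_a(U)$ for some $U$-admissible scheme $a$. The principles of [BW] are as follows.

* $\diamondsuit^-_\lambda(U)$ says that $U$ guesses a set of size $\lambda$. We write $\diamondsuit^-$ for $\diamondsuit^-_{\mathfrak c}$.
* $\diamondsuit^p(U)$ says that there is a $U$-admissible scheme $a$ such that, with $S=\bigcup_i\mathcal A^a_i$:
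  * (p1) $S\ne\emptyset$, and every member of $S$ has two incompatible extensions in $S$;
  * (p2) every real with infinitely many initial segments in $S$ belongs to $T_a(U)$.

This is the sequence form of the tree definition of $\diamondsuit^p$ in [BW]. There $\pi_a$ is also taken to be infinite-to-one. For the witnesses built below, this can be arranged by redefining the scheme on an infinite set outside $U$, using initial segments of guessed reals.

Let $\mathfrak U^p$, $\mathfrak U^-$ and $\mathfrak U^{\rm top}$ be the classes of ultrafilters on countable sets that satisfy $\diamondsuit^p$, satisfy $\diamondsuit^-$, and are Tukey-top, respectively.

### Previous results

Benhamou and Wu [BW] proved in ZFC that
$$\emptyset\ne\mathfrak U^p\subseteq\mathfrak U^-\subseteq\mathfrak U^{\rm top}.$$
They showed that the first inclusion is proper in a ccc extension of a model of CH. They asked whether $\mathfrak U^-=\mathfrak U^{\rm top}$ is provable, or at least consistent, and conjectured that it is consistent but not provable. These are their Questions 6.1 and 6.2; we number their final section as in [BL]. For σ-complete ultrafilters, the analogous equality holds in the known canonical inner models, by Benhamou and Goldberg [BG].

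Cancino-Manríquez and Zapletal [CZ] later proved it consistent that every nonprincipal ultrafilter on $\omega$ is Tukey-top. So one cannot obtain a ZFC example of the failure of $\diamondsuit^-$ by constructing an ultrafilter that is not Tukey-top. To my knowledge, no nonprincipal ZFC example was known.

Benhamou and LeClair [BL] studied Steel's question on how large the guessed set can be [BW, Question 6.8], for schemes with $f_a=\mathrm{id}$. They obtained a nonmeager guessed set after adding a Cohen real, and asked whether a comeager one is possible.

### New results

A *P-filter* is a proper filter $P$ containing the cofinite sets such that any countably many members of $P$ have a pseudo-intersection in $P$.

**Theorem A (ZFC).**

1. Every proper filter generated by a P-filter and fewer than $\mathfrak c$ further sets extends to an ultrafilter that fails $\diamondsuit^-$.
2. For every $\lambda<\mathfrak c$ there is a Tukey-top ultrafilter that satisfies $\diamondsuit^-_\lambda$ and fails $\diamondsuit^-$. In particular, $\mathfrak U^-\subsetneq\mathfrak U^{\rm top}$.

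This answers Questions 6.1–6.3 of [BW] negatively.

For the other inclusion, consider the following statements.

* **(Cont)** For every $T\subseteq2^\omega$ of size $\mathfrak c$, there are a finite $d\ge1$ and a continuous $h:(2^\omega)^d\to2^\omega$ with $h[T^d]=2^\omega$.
* **(Bor)** The same, with $h$ Borel.

**Theorem B.** In ZFC,
$$\text{(Cont)}\ \Longrightarrow\ \mathfrak U^p=\mathfrak U^-\ \Longrightarrow\ \text{(Bor) and }\max\{\mathfrak d,\operatorname{cov}(\mathcal N)\}<\mathfrak c .$$
The equality $\mathfrak U^p=\mathfrak U^-$ holds in the iterated Sacks model and fails under CH. It is therefore independent of ZFC.

**Theorem C (ZFC).**

1. $\diamondsuit^p(U)$ holds if and only if $U$ guesses all of $2^\omega$.
2. There is a single scheme $e$ such that every $T\subseteq2^\omega$ equals $T_e(U)$ for some $U$ for which $e$ is admissible.
3. For witnesses $a$ of $\diamondsuit^-(U)$ with $I=\omega$ and $f_a=\mathrm{id}$, the set $T_a(U)$ can be nonmeager but is never comeager.

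Part 1 gives the ultrapower characterization requested in [BW, Question 6.6]. By Łoś's theorem, $\diamondsuit^p(U)$ holds exactly when the ultrapower contains an integer $N$ and a set $\mathcal A\subseteq\{0,1\}^N$ such that $\operatorname{sky}(|\mathcal A|)<\operatorname{sky}(N)$ and $j_U(x){\restriction}N\in\mathcal A$ for every real $x$. Part 2 answers Steel's question for the definition used in [BW]. Part 3 removes the forcing from the result of [BL] and answers their question.

Theorem C does not conflict with the Borel–Cantelli obstruction to full guessing in [BW], which assumes $\sum_i\pi_a(i)2^{-f_a(i)}<\infty$. Admissibility gives convergence on a set in $U$ when $f_a=\mathrm{id}$. Contrary to remarks in [BW] and [BL], it does not do so for general $f_a$.

Theorems A and B remain true if both principles are restricted to $f_a=\mathrm{id}$; see Remark 2.5.

The main tool is Theorem 4.1. It confines the reals guessed by each scheme to the first member of a prescribed chain that contains the scheme.

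## 2. Sets that can be guessed

We abbreviate $\{i:\pi_a(i)\le k\}$ to $\{\pi_a\le k\}$, and similarly for other conditions.

**Lemma 2.1.** Suppose $\{\pi_a\le k\}\in U$, and $\{f_a>l\}\in U$ for all $l$. Then $a$ is $U$-admissible and $|T_a(U)|\le k$.

*Proof.* We have $D^a_g\supseteq\{\pi_a\le k\}\cap\{f_a>\max_{j\le k}g(j)\}$, which gives admissibility. Given $k+1$ distinct reals, choose $l$ so that their restrictions to $l$ are distinct. No point of $\{\pi_a\le k\}\cap\{f_a>l\}$ lies in all the corresponding sets $B^a_x$. ∎

**Lemma 2.2.** Let $a$ be $U$-admissible and let $h:(2^\omega)^d\to2^\omega$ be continuous. There is a $U$-admissible scheme $b$ with $h[T_a(U)^d]\subseteq T_b(U)$. If $f_a$ is finite-to-one, so is $f_b$.

*Proof.* Let $\ell(n)$ be the largest $l\le n$ such that $h(x_1,\dots,x_d){\restriction}l$ depends only on $x_1{\restriction}n,\dots,x_d{\restriction}n$. The function $\ell$ is nondecreasing, and it tends to infinity by uniform continuity. Put $f_b=\ell\circ f_a$ and
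$$\mathcal A^b_i=\{h(x_1,\dots,x_d){\restriction}f_b(i): x_j{\restriction}f_a(i)\in\mathcal A^a_i\text{ for all }j\}.$$
Then $\pi_b(i)\le\pi_a(i)^d$ and $\bigcap_jB^a_{x_j}\subseteq B^b_{h(x_1,\dots,x_d)}$. Given a nondecreasing $g$, choose $g'$ with $\ell(g'(k))>g(k^d)$ for all $k$. Then $D^a_{g'}\subseteq D^b_g$, so $b$ is admissible. ∎

We use the standard fact that every nonempty closed subset of $2^\omega$ is a retract of $2^\omega$.

*Proof of Theorem C(1).* Suppose $a$ witnesses $\diamondsuit^p(U)$. By (p1), choose $\sigma_\tau\in S$ for $\tau\in2^{<\omega}$ so that $\sigma_{\tau0}$ and $\sigma_{\tau1}$ are incompatible extensions of $\sigma_\tau$. The reals $\bigcup_n\sigma_{z\restriction n}$, for $z\in2^\omega$, form a homeomorphic copy $K$ of $2^\omega$. By (p2), $K\subseteq T_a(U)$. As $K$ is a retract, some continuous $h:2^\omega\to2^\omega$ maps $K$ onto $2^\omega$. Now apply Lemma 2.2.

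Conversely, suppose $a$ is admissible and $T_a(U)=2^\omega$. Then (p2) is trivial. Since $\{f_a>l\}\in U$ for every $l$, every real has arbitrarily long initial segments in $S$. This gives (p1). ∎

Let $e$ be the identity map of $J$, viewed as a scheme on $J$. (This index set is familiar from Hausdorff's construction of an independent family.) The function $f_e(n,A)=n$ is finite-to-one.

Let $P_J$ be the filter on $J$ generated by the sets $f_e^{-1}[Y]$, where $Y\subseteq\omega$ has asymptotic density one. The density-one filter is a P-filter and $f_e$ is finite-to-one, so $P_J$ is a P-filter. The next lemma proves Theorem C(2).

**Lemma 2.3.** For every $T\subseteq2^\omega$ there is an ultrafilter $W\supseteq P_J$ such that $e$ is $W$-admissible and $T_e(W)=T$.

*Proof.* It suffices to check the finite intersection property of
$$P_J\cup\mathcal S_e\cup\{B^e_x:x\in T\}\cup\{J\setminus B^e_y:y\notin T\}.$$
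Take $Y$ of density one, $g\in\omega^\omega$, and finite sets $s\subseteq T$ and $r\subseteq2^\omega\setminus T$. For all sufficiently large $n\in Y$, the point $(n,\{x{\restriction}n:x\in s\})$ lies in $D^e_g$, in $B^e_x$ for every $x\in s$, and in $B^e_y$ for no $y\in r$. ∎

*Proof of Theorem C(3).* Suppose $f_a=\mathrm{id}$, $a$ is $U$-admissible, and $T=T_a(U)$ is comeager. With coordinatewise addition modulo 2, we have $T+T=2^\omega$, since $T\cap(T+z)\ne\emptyset$ for every $z$. The set $X=\{n:\pi_a(n)<n\}$ is in $U$, and $U$ is nonprincipal. Hence every real $z$ satisfies $z{\restriction}n\in\mathcal A^a_n+\mathcal A^a_n$ for infinitely many $n\in X$. For each $n\in X$, this event has probability at most $n^22^{-n}$. This contradicts the Borel–Cantelli lemma.

For the nonmeager example, put $n_0=0$, $n_{m+1}=n_m+2^{2^{n_m}}$, and $K_m=[n_m,n_{m+1})$. Let $(A_n)_{n\in K_m}$ list all subsets of $\{0,1\}^{n_m}$. Define $a$ by $f_a=\mathrm{id}$, with $\mathcal A^a_n$ consisting of the strings in $A_n$ padded by zeros to length $n$. Fix a nonprincipal ultrafilter $V$ on $\omega$, and put
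$$Z(x)=\{m:x\text{ vanishes on }K_m\},\qquad T=\{x:Z(x)\in V\}.$$
Then $|T|=\mathfrak c$, since some infinite set lies outside $V$.

Let $s\subseteq T$ be finite. For each of the infinitely many $m\in\bigcap_{x\in s}Z(x)$, take $n\in K_m$ with $A_n=\{x{\restriction}n_m:x\in s\}$. Then $n\in\bigcap_{x\in s}B^a_x$ and $\pi_a(n)\le|s|$. Thus $\mathcal S_a\cup\{B^a_x:x\in T\}$ extends to an ultrafilter.

To see that $T$ is nonmeager, we adapt the usual proof that ultrafilters are nonmeager. Let $O_0\supseteq O_1\supseteq\cdots$ be dense open sets. Recursively choose a real $z$ and a partition of $\omega$ into consecutive intervals $L_r$, each a finite union of the $K_m$, such that every real agreeing with $z$ on $L_r$ lies in $O_r$. For $j=0,1$, let $x_j$ agree with $z$ on those $L_r$ with $r\equiv j\pmod 2$ and vanish elsewhere. Both reals lie in $\bigcap_rO_r$. Since $Z(x_0)\cup Z(x_1)=\omega$, one of them lies in $T$. ∎

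**Lemma 2.4.** Let $a$ be a $U$-admissible scheme on $\omega$ with $f_a$ finite-to-one. There is a $U$-admissible scheme $b$ with $f_b=\mathrm{id}$ and $|T_b(U)|\ge|T_a(U)|$. If $T_a(U)=2^\omega$, then $b$ witnesses $\diamondsuit^p(U)$.

*Proof.* Choose $d_0<d_1<\cdots$ so that $f_a(n)>j$ whenever $n>d_j$. Let $\iota(x)$ be the real with value $x(j)$ at $d_j$ and value $0$ elsewhere. Then $\iota$ is a continuous injection, and $\iota(x){\restriction}n$ depends only on $x{\restriction}f_a(n)$. Put
$$\mathcal A^b_n=\{\iota(x){\restriction}n:x{\restriction}f_a(n)\in\mathcal A^a_n\}.$$
We have $\pi_b\le\pi_a$ and $B^a_x\subseteq B^b_{\iota(x)}$. For nondecreasing $g$, put $g'(k)=\max\{f_a(n):n\le g(k)\}$. Then $D^a_{g'}\subseteq D^b_g$, so $b$ is admissible.

If $T_a(U)=2^\omega$, then the perfect set $K=\iota[2^\omega]$ is contained in $T_b(U)$. Every string of $b$ is an initial segment of a member of $K$, and every member of $K$ has arbitrarily long initial segments among these strings. So (p1) holds because $K$ has no isolated points, and (p2) holds because $K$ is closed. ∎

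**Remark 2.5.** In Theorems A and B, the failures of the principles are proved for all schemes. The positive witnesses are either $e$ or are obtained from a given witness by Lemma 2.2. Lemma 2.4 therefore shows that both theorems also hold under the convention $f_a=\mathrm{id}$.

The lemma also answers [BW, Question 6.7] positively. If $a$ is $U$-admissible and $W=a_*(U)$, then $e$ is $W$-admissible and $T_e(W)=T_a(U)$. Identifying $J$ with $\omega$ and using Theorem C(1), we see that if $U$ satisfies either principle, then some $W\le_{RK}U$ satisfies the same principle with $f=\mathrm{id}$.

## 3. Minimal covers

Fix a P-filter $P$ on $I$. Let $\vec a=(a_0,\dots,a_{m-1})$ be a finite, possibly empty, sequence of schemes on $I$. Write $f_j,\pi_j,B^j_x,D^j_g$ for the objects associated with $a_j$. Let $\vec a^{(j)}$ be the sequence with $a_j$ omitted.

Call $X\subseteq I$ *$\vec a$-positive* if
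$$X\cap A\cap\bigcap_{j<m}D^j_g\ne\emptyset\qquad\text{for all }A\in P\text{ and }g\in\omega^\omega.$$
Equivalently, $X$ belongs to an ultrafilter extending $P$ for which all the $a_j$ are admissible.

**Lemma 3.1.** Let $m\ge1$. A set $X$ is $\vec a$-positive if and only if there are $j<m$ and $k<\omega$ such that, for every $l$, the set
$$X_{j,k,l}=X\cap\{\pi_j=k\}\cap\{f_j>l\}$$
is $\vec a^{(j)}$-positive.

*Proof.* The condition is sufficient because $X_{j,k,g(k)}\subseteq X\cap D^j_g$.

Suppose the condition fails. For all $j<m$ and $k<\omega$, choose $l_{j,k}<\omega$, $A_{j,k}\in P$ and $g_{j,k}\in\omega^\omega$ such that
$$X_{j,k,l_{j,k}}\cap A_{j,k}\cap\bigcap_{j'\ne j}D^{j'}_{g_{j,k}}=\emptyset.\tag{1}$$
Choose $A\in P$ with every $A\setminus A_{j,k}$ finite. Then choose $g$ so that, for all $j<m$ and $k<\omega$:

* $g(k)\ge l_{j,k}$;
* $g(k)\ge f_j(i)$ for all $i\in A\setminus A_{j,k}$;
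* $g(k)\ge g_{j,k'}(k)$ for all $k'\le k$.

There are only finitely many requirements on each value $g(k)$.

Suppose $i\in X\cap A\cap\bigcap_{j<m}D^j_g$. Choose $j$ for which $k=\pi_j(i)$ is least. Since $f_j(i)>g(k)$, the first two requirements give $i\in X_{j,k,l_{j,k}}\cap A_{j,k}$. For $j'\ne j$ we have $\pi_{j'}(i)\ge k$, so the third gives
$$f_{j'}(i)>g(\pi_{j'}(i))\ge g_{j,k}(\pi_{j'}(i)).$$
This contradicts (1). Thus $A$ and $g$ show that $X$ is not $\vec a$-positive. ∎

**Lemma 3.2.** If $X$ is $\vec a$-positive, there is an ultrafilter $W\supseteq P\cup\{X\}$ such that each $a_j$ is $W$-admissible and each $T_{a_j}(W)$ is countable.

*Proof.* We use induction on $m$. The case $m=0$ is immediate.

For $m\ge1$, take $j,k$ from Lemma 3.1. For each $l$, apply the induction hypothesis to $X_{j,k,l}$ and $\vec a^{(j)}$ to obtain $W_l$. Fix a nonprincipal ultrafilter $V$ on $\omega$, and let
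$$W=\{Y\subseteq I:\{l:Y\in W_l\}\in V\}.$$
This ultrafilter contains $X$ and extends $P$. For $j'\ne j$, it extends $\mathcal S_{a_{j'}}$, and $T_{a_{j'}}(W)\subseteq\bigcup_lT_{a_{j'}}(W_l)$ is countable. Finally, $W$ contains $\{\pi_j=k\}$ and every $\{f_j>l\}$. By Lemma 2.1, $a_j$ is $W$-admissible and $T_{a_j}(W)$ is finite. ∎

For finite $s\subseteq m\times2^\omega$, write $B_s=\bigcup_{(j,x)\in s}B^j_x$. Call $s$ a *cover* of $(X,\vec a)$ if $X\setminus B_s$ is not $\vec a$-positive. A cover is *minimal* if no proper subset is a cover.

**Lemma 3.3.** Every pair $(X,\vec a)$ has only countably many minimal covers.

*Proof.* Fix $\vec a$. We show by induction on $r$, for all $X$ at once, that there are only countably many minimal covers of size $r$. This is clear for $r=0$.

If $X$ is not $\vec a$-positive, its only minimal cover is empty. Otherwise fix $W$ as in Lemma 3.2, and let $s$ be a minimal cover of size $r+1$. Every member of $W$ is $\vec a$-positive, so $X\setminus B_s\notin W$. Hence $s$ contains a pair $(j,x)$ with $x\in T_{a_j}(W)$. There are only countably many such pairs. Moreover, $s\setminus\{(j,x)\}$ is a minimal cover of $(X\setminus B^j_x,\vec a)$ of size $r$. The induction hypothesis completes the proof. ∎

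**Lemma 3.4.** There are functions $c_{m,p}:\mathcal P(I)\times(J^I)^m\to2^\omega$, for $m,p<\omega$, with the following property. If $X$ is $\vec a$-positive and $s\subseteq m\times2^\omega$ is a finite set in which none of the reals $c_{m,p}(X,\vec a)$ occurs, then $X\setminus B_s$ is $\vec a$-positive.

If $P$ is Borel, these functions can be chosen Borel.

*Proof.* By Lemma 3.3, we can choose the values $c_{m,p}(X,\vec a)$, for $p<\omega$, to include every real occurring in a minimal cover of $(X,\vec a)$. If $s$ as in the statement were a cover, it would contain a minimal cover. That cover is nonempty because $X$ is positive, contradicting the assumption on $s$.

Suppose $P$ is Borel. Then positivity is a Borel relation in $(X,\vec a)$. For $m=0$ it says $I\setminus X\notin P$, and Lemma 3.1 gives the induction step using only quantifiers over integers.

Fix $j_1,\dots,j_r<m$. The set of tuples $(X,\vec a,x_1,\dots,x_r)$ such that the pairs $(j_q,x_q)$ are distinct and form a minimal cover of $(X,\vec a)$ is Borel. Its section over each $(X,\vec a)$ is countable. By the Lusin–Novikov theorem [Kec, Theorem 18.10], a Borel set with countable sections is covered by the graphs of countably many Borel functions. Take the coordinates of these functions, over all $r\ge1$ and all $j_1,\dots,j_r$, together with a constant function. ∎

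## 4. Confining the guessed reals

Keep $P$ fixed, and consider the Polish space
$$\Omega=2^\omega\sqcup\mathcal P(I)\sqcup J^I$$
of reals, sets and schemes. Equip it with the following countably many finitary operations:

* the constant $I$, and intersection and complement on $\mathcal P(I)$;
* the map $(a,x)\mapsto B^a_x$;
* the functions $c_{m,p}$ of Lemma 3.4;
* a fixed Borel surjection $2^\omega\to\Omega$.

On arguments of the wrong type, let each operation take the value $I$. If $P$ is Borel, we choose all the operations Borel.

A *subalgebra* is a subset of $\Omega$ closed under these operations. The subalgebra $\langle R\rangle$ generated by $R$ has size at most $|R|+\aleph_0$.

**Theorem 4.1.** Let $W\supseteq P$ be an ultrafilter, and let $(M_\alpha)_{\alpha<\kappa}$ be a nonempty increasing chain of subalgebras. There is an ultrafilter $U\supseteq P\cup(W\cap M_0)$ such that:

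1. every $W$-admissible scheme in $M_0$ is $U$-admissible;
2. for every $\alpha<\kappa$ and every $U$-admissible scheme $a\in M_\alpha$, we have $T_a(U)\subseteq M_\alpha$.

*Proof.* Let
$$\mathcal G=P\cup(W\cap M_0)\cup\bigcup\{\mathcal S_a:a\in M_0\text{ is }W\text{-admissible}\}\subseteq W.$$
We construct an increasing sequence of families $\mathcal F_\alpha\supseteq\mathcal G$ with the finite intersection property (f.i.p.).

At stage $\alpha$, the family $\mathcal F_{<\alpha}=\mathcal G\cup\bigcup_{\beta<\alpha}\mathcal F_\beta$ has the f.i.p. By Zorn's lemma, choose a maximal set $E_\alpha$ of schemes in $M_\alpha$ such that
$$\mathcal F_{<\alpha}\cup\bigcup_{a\in E_\alpha}\mathcal S_a$$
has the f.i.p. Extend this family to an ultrafilter $W_\alpha$. Define
$$\mathcal F_\alpha=P\ \cup\ (W_\alpha\cap M_\alpha)\ \cup\bigcup_{a\in E_\alpha}\mathcal S_a\ \cup\ \{I\setminus B^a_x:a\in E_\alpha,\ x\in2^\omega\setminus M_\alpha\}.\tag{2}$$

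*The family $\mathcal F_\alpha$ has the f.i.p.* Any finite intersection of its members contains a set of the form
$$(X\setminus B_s)\cap A\cap\bigcap_{j<m}D^{a_j}_g,$$
where $A\in P$, $X\in W_\alpha\cap M_\alpha$, each $a_j\in E_\alpha$, and no real occurring in $s$ belongs to $M_\alpha$. The ultrafilter $W_\alpha$ shows that $X$ is $\vec a$-positive. All the reals $c_{m,p}(X,\vec a)$ belong to $M_\alpha$. By Lemma 3.4, $X\setminus B_s$ is $\vec a$-positive, so the displayed set is nonempty.

*We have $\mathcal F_{<\alpha}\subseteq\mathcal F_\alpha$.* By maximality, $E_\alpha$ contains every $a\in M_\alpha$ with $\mathcal S_a\subseteq\mathcal F_{<\alpha}$. In particular, $E_\beta\subseteq E_\alpha$ for $\beta<\alpha$, and every family $\mathcal S_a$ used in $\mathcal G$ or at an earlier stage is retained. Also, every member of $\mathcal F_{<\alpha}\cap M_\alpha$ lies in $W_\alpha\cap M_\alpha$.

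It remains to consider a set $I\setminus B^a_x$ with $a\in E_\beta$, $x\notin M_\beta$ and $\beta<\alpha$. If $x\in M_\alpha$, this set lies in $\mathcal F_{<\alpha}\cap M_\alpha$, so it is retained. If $x\notin M_\alpha$, it lies in the last part of (2).

This completes the recursion. Let $U$ be any ultrafilter extending $\bigcup_\alpha\mathcal F_\alpha$. Since $\mathcal G\subseteq U$, only conclusion 2 needs proof. If $a\in M_\alpha$ is $U$-admissible, then
$$\mathcal F_{<\alpha}\cup\mathcal S_a\cup\bigcup_{b\in E_\alpha}\mathcal S_b\subseteq U.$$
Maximality gives $a\in E_\alpha$, and then (2) gives $T_a(U)\subseteq M_\alpha$. ∎

## 5. Proof of Theorem A

**Part 1.** Let the filter be generated by a P-filter $P$ and a family $R$ with $|R|<\mathfrak c$. Extend it to an ultrafilter $W$. Enumerate $\Omega=\{z_\beta:\beta<\mathfrak c\}$, and put
$$M_\alpha=\langle R\cup\{z_\beta:\beta<\alpha\}\rangle\qquad(\alpha<\mathfrak c).\tag{3}$$
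Every scheme belongs to some $M_\alpha$, and $|M_\alpha|\le|R|+|\alpha|+\aleph_0<\mathfrak c$. No regularity of $\mathfrak c$ is needed here. The ultrafilter given by Theorem 4.1 extends $P\cup R$ and guesses only sets of size less than $\mathfrak c$.

**Part 2.** Take $I=J$ and $P=P_J$, and fix $T\subseteq2^\omega$ of size $\lambda$. Let $W$ be given by Lemma 2.3, and use the chain (3) with $R=T\cup\{e\}$. Theorem 4.1 gives an ultrafilter $U\supseteq P_J$, which fails $\diamondsuit^-$ as in part 1. The scheme $e$ is $U$-admissible, and $B^e_x\in W\cap M_0\subseteq U$ for every $x\in T$. Thus $\diamondsuit^-_\lambda(U)$ holds.

The image of $U$ under $f_e$ extends the density-one filter. By a theorem of Guzmán, recorded in [CZ, §2], this implies that $U$ is Tukey-top. We include a short proof.

Choose real numbers $\theta_\xi$, for $\xi<\mathfrak c$, that together with $1$ are linearly independent over $\mathbb Q$. Put
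$$Y^0_\xi=\{n:n\theta_\xi\bmod1\in[0,\tfrac12)\},\qquad Y^1_\xi=\omega\setminus Y^0_\xi.$$
By Weyl's equidistribution theorem, the intersection of any $r$ of these sets with distinct lower indices has density $2^{-r}$. For each $\xi$, choose $\varepsilon_\xi$ with $X_\xi=f_e^{-1}[Y_\xi^{\varepsilon_\xi}]\in U$. An intersection of infinitely many $X_\xi$ is the preimage of a set of density zero, so it is not in $U$. ∎

## 6. Proof of Theorem B

### 6.1. Equality

Assume (Cont). If $U$ guesses a set of size $\mathfrak c$, then it guesses $2^\omega$ by Lemma 2.2. So $\diamondsuit^p(U)$ holds by Theorem C(1).

For the Sacks model we use Miller's theorem [M], in the following form proved by Ciesielski and Pawlikowski [CP].

> In the iterated perfect set model, for every $T\subseteq\mathbb R$ of size $\mathfrak c$ there is a uniformly continuous $g:\mathbb R\to\mathbb R$ with $g[T]=[0,1]$.

Identify $2^\omega$ with the Cantor set $C\subseteq[0,1]$. Given $T\subseteq C$ of size $\mathfrak c$, take such a $g$. Let $\rho$ be a retraction of $C$ onto the nonempty closed set $K=C\cap g^{-1}[C]$. Then $h=g\circ\rho$ maps $C$ continuously into $C$, and $h[T]\supseteq g[T\cap K]=C$. Thus (Cont) holds in this model, with $d=1$.

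### 6.2. Equality implies (Bor)

By a *Borel image of a power of $T$* we mean a set $h[T^d]$, where $d\ge1$ is finite and $h:(2^\omega)^d\to2^\omega$ is Borel.

**Proposition 6.1.** Suppose $T\subseteq2^\omega$ is nonempty and no Borel image of a power of $T$ equals $2^\omega$. Then some ultrafilter $U$ guesses $T$ and fails $\diamondsuit^p$. Moreover, every set guessed by $U$ is covered by fewer than $\mathfrak c$ Borel images of powers of $T$.

*Proof.* First, countably many Borel images of powers of $T$ cannot cover $2^\omega$. This is König's diagonal argument. Identify $2^\omega$ with $(2^\omega)^\omega$, with projections $\mathrm{pr}_n$. Given Borel images $h_n[T^{d_n}]$, choose $y_n\notin(\mathrm{pr}_n\circ h_n)[T^{d_n}]$. Then $(y_n)_{n<\omega}$ lies in none of them.

Now take $I=J$ and let $P$ be the cofinite filter, so that the operations on $\Omega$ are Borel. For $R\subseteq\Omega$, put $H(R)=\langle T\cup\{e\}\cup R\rangle$. Every element of $H(R)$ is the value, at a tuple from $T$, of a term with parameters in $R\cup\{e\}$. Each term defines a Borel map. Replacing values outside $2^\omega$ by a fixed real, we see that $H(R)\cap2^\omega$ is covered by at most $|R|+\aleph_0$ Borel images of powers of $T$.

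Let $\kappa\le\mathfrak c$ be the least size of a set $R$ with $H(R)=\Omega$. By the preceding two paragraphs, $\kappa$ is uncountable. Enumerate such a set as $\{z_\beta:\beta<\kappa\}$, and put
$$M_\alpha=H(\{z_\beta:\beta<\alpha\})\qquad(\alpha<\kappa).$$
The operations are finitary, so $\bigcup_\alpha M_\alpha=\Omega$. By minimality of $\kappa$, each $M_\alpha\ne\Omega$. One of the operations maps $2^\omega$ onto $\Omega$, so each $M_\alpha$ omits a real.

Apply Theorem 4.1 to this chain and the ultrafilter $W$ of Lemma 2.3. Since $T\cup\{e\}\subseteq M_0$, the resulting $U$ guesses $T$. Every set guessed by $U$ lies in some $M_\alpha$. Hence $\diamondsuit^p(U)$ fails by Theorem C(1), and the last assertion also follows. ∎

If (Bor) fails, applying this to a counterexample $T$ gives $U\in\mathfrak U^-\setminus\mathfrak U^p$.

### 6.3. (Bor) implies $\operatorname{cov}(\mathcal N)<\mathfrak c$

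Assume that fewer than $\mathfrak c$ null sets never cover $2^\omega$. We construct a counterexample to (Bor). Enumerate all Borel maps $h_\alpha:(2^\omega)^{d_\alpha}\to2^\omega$, for $\alpha<\mathfrak c$.

An *instance* of $h_\alpha$ over $S\subseteq2^\omega$ is a map
$$(v_1,\dots,v_r)\mapsto h_\alpha(w_1,\dots,w_{d_\alpha}),$$
where $r\ge0$ and each $w_q$ is one of the variables or a fixed element of $S$. For $r=0$, the domain is a one-point probability space.

We choose reals $y_\alpha$ and distinct reals $t_\alpha$. Writing $T_\alpha=\{t_\beta:\beta<\alpha\}$, we maintain the following condition.

> $(*)_\alpha$ For every $\beta<\alpha$, the preimage of $y_\beta$ under every instance of $h_\beta$ over $T_\alpha$ is null.

This condition is preserved at limits, since an instance has finitely many parameters.

At stage $\alpha$, there are fewer than $\mathfrak c$ instances of $h_\alpha$ over $T_\alpha$. Each has only countably many non-null fibres. Choose $y_\alpha$ whose preimage under all of them is null.

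Now let $\beta\le\alpha$, and let $h'$ be an instance of $h_\beta$ over $T_\alpha$ with at least one variable. By Fubini's theorem, for almost every $t$, fixing the last variable at $t$ leaves the preimage of $y_\beta$ null. Choose $t_\alpha\notin T_\alpha$ outside the fewer than $\mathfrak c$ exceptional null sets. Every instance over $T_{\alpha+1}$ arises by fixing the last variable of an instance over $T_\alpha$ at $t_\alpha$. So $(*)_{\alpha+1}$ holds.

Let $T=\{t_\alpha:\alpha<\mathfrak c\}$. The instances with no variables show that $y_\alpha\notin h_\alpha[T^{d_\alpha}]$ for every $\alpha$. Thus (Bor) fails. ∎

### 6.4. Equality implies $\mathfrak d<\mathfrak c$

Assume $\mathfrak d=\mathfrak c$. We construct $U\in\mathfrak U^-\setminus\mathfrak U^p$ on $J$. The use of an undominated function follows Ketonen's construction of P-points [Ket].

Let $Q$ be the set of eventually zero reals. For finite $s\subseteq Q$ and $k<\omega$, put
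$$N(s,k)=\{\pi_e\le k\}\cap\bigcap_{q\in s}B^e_q.$$
Call $X\subseteq J$ *large* if
$$\forall j\ \exists k\ \forall s\in[Q]^{\le j}\quad X\cap N(s,k)\text{ is infinite}.$$
The set $J$ is large, with $k=j$. The sets that are not large form an ideal: if $j_0$ and $j_1$ witness that $X_0$ and $X_1$ are not large, then $j_0+j_1$ witnesses this for $X_0\cup X_1$. No set $J\setminus D^e_g$ is large, since it has finite intersection with each $N(\emptyset,k)$.

Let $\mathcal X$ be a nonempty family of fewer than $\mathfrak c$ large sets, closed under finite intersections. Say that $Y$ *can be added* if $X\cap Y$ is large for every $X\in\mathcal X$.

**Claim 1.** For every $S\subseteq2^\omega$ with $|S|<\mathfrak c$, there is $t\notin S$ such that $B^e_t$ can be added.

*Proof.* For $X\in\mathcal X$ and $j<\omega$, choose $k$ witnessing the largeness of $X$ at $j+1$. For each $s\in[Q]^{\le j}$, the set
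$$G_{X,j,s}=\{t:X\cap B^e_t\cap N(s,k)\text{ is infinite}\}$$
is a $G_\delta$ set containing $Q$. Its complement is therefore a σ-compact subset of $2^\omega\setminus Q$. This space is homeomorphic to $\omega^\omega$, so it is not the union of fewer than $\mathfrak d$ compact sets. Hence some $t\notin S$ belongs to all the sets $G_{X,j,s}$. ∎

**Claim 2.** For every scheme $a$ on $J$, a set of one of the following forms can be added:
$$\text{(i) }\{\pi_a\le l\},\qquad\text{(ii) }J\setminus B^a_y,\qquad\text{(iii) }J\setminus D^a_g.$$

*Proof.* Suppose no set of form (i) or (ii) can be added.

For each $l$, choose $X_l\in\mathcal X$ such that $X_l\cap\{\pi_a\le l\}$ is not large. For every $X\in\mathcal X$ the set $X\cap X_l$ is large, so $X\cap\{\pi_a>l\}$ is large.

For each real $y$, some $X\in\mathcal X$ and some $j$ witness that $X\setminus B^a_y$ is not large. Since $|\mathcal X|<\mathfrak c$, a single pair $(X^*,j^*)$ works for uncountably many $y$. As $Q$ is countable, for each $k$ there is $s_k\in[Q]^{\le j^*}$ such that the set
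$$Z_k=X^*\cap N(s_k,k)$$
satisfies $Z_k\subseteq^*B^a_y$ for infinitely many $y$.

For each $p$, the function $f_a$ is bounded on $Z_k\cap\{\pi_a=p\}$. Indeed, take $p+1$ of these reals $y$, and take $n$ such that their restrictions to $n$ are distinct. All but finitely many $i\in Z_k$ lie in all the corresponding sets $B^a_y$. For such $i$, the equality $\pi_a(i)=p$ implies $f_a(i)<n$.

So there is $g_k\in\omega^\omega$ with $f_a\le g_k\circ\pi_a$ on $Z_k$. Put $G(n)=\max\{g_k(p):k,p\le n\}$.

For $X\in\mathcal X$ and $l<\omega$, let $k_X(l)$ witness the largeness of $X\cap X^*\cap\{\pi_a>l\}$ at $l+j^*$. Since $|\mathcal X|<\mathfrak d$, there is a strictly increasing $u\in\omega^\omega$ such that, for each $X\in\mathcal X$, we have $u(l)\ge k_X(l)$ for infinitely many $l$. Put $g=G\circ u$.

Fix $X\in\mathcal X$ and such an $l$, and let $k=k_X(l)$. For every $s\in[Q]^{\le l}$, the set
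$$X\cap X^*\cap\{\pi_a>l\}\cap N(s\cup s_k,k)$$
is an infinite subset of $Z_k$. If $i$ is in this set and $p=\pi_a(i)$, then $p>l$, so $u(p)\ge\max\{k,p\}$. Therefore
$$f_a(i)\le g_k(p)\le G(u(p))=g(p).$$
Thus $(X\setminus D^a_g)\cap N(s,k)$ is infinite for every $s\in[Q]^{\le l}$. Since $l$ can be arbitrarily large, $X\setminus D^a_g$ is large. So $J\setminus D^a_g$ can be added. ∎

Enumerate the schemes on $J$ as $(a_\alpha)_{\alpha<\mathfrak c}$, and start with $\mathcal X=\{J\}$. At stage $\alpha$, first add $B^e_{t_\alpha}$ for a new real $t_\alpha$, using Claim 1. Then add a set supplied by Claim 2 for $a_\alpha$. Close under finite intersections after each addition, and take unions at limits. The family at stage $\alpha$ has size at most $|\alpha|+\aleph_0<\mathfrak c$.

The final family, together with the complements of all sets that are not large, extends to an ultrafilter $U$. The scheme $e$ is $U$-admissible and guesses all the $t_\alpha$, so $\diamondsuit^-(U)$ holds.

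If $a$ is $U$-admissible, the set added for $a$ cannot have form (iii). In case (i), $T_a(U)$ is finite by Lemma 2.1. In case (ii), it omits $y$. Hence $U$ does not guess $2^\omega$, and $\diamondsuit^p(U)$ fails by Theorem C(1). This completes the proof of Theorem B. ∎

## 7. Simultaneous guessing

For ultrafilters on $\omega$, Question 6.5 of [BW] asks whether countably many ultrafilters satisfying $\diamondsuit^-$ must guess continuum many reals simultaneously. Allowing any choice of witnessing schemes, the answer is independent of ZFC.

**Corollary 7.1.** In the Sacks model, every member of $\mathfrak U^-$ guesses $2^\omega$. Under CH, there are $U_n\in\mathfrak U^-$, for $n<\omega$, such that no uncountable set is guessed by two of them.

*Proof.* The first statement was proved in §6.1.

Assume CH. Choose an increasing chain $(N_\xi)_{\xi<\omega_1}$ of countable elementary submodels of a large $H(\theta)$ whose union contains all reals, together with reals $t_\xi\in N_{\xi+1}$ that are Cohen over $N_\xi$. Any finite tuple of distinct $t_\eta$ with $\eta\ge\xi$ is Cohen over $N_\xi$. Partition $\{t_\xi:\xi<\omega_1\}$ into uncountable sets $T_n$.

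We claim that $h[T_n^d]\cap h'[T_{n'}^{d'}]$ is countable whenever $n\ne n'$ and $h,h'$ are Borel. Choose $\xi$ with $h,h'\in N_\xi$, and let $z$ be in the intersection. Identify repeated arguments, and treat arguments from $N_\xi$ as parameters. This gives
$$z=H(\vec u)=H'(\vec v),$$
where $H,H'\in N_\xi$ are Borel and $(\vec u,\vec v)$ is Cohen over $N_\xi$.

The set $C$ of values with nonmeager $H'$-fibre is countable and belongs to $N_\xi$, so $C\subseteq N_\xi$. By the Kuratowski–Ulam theorem, the Borel set
$$\{(\vec p,\vec q):H(\vec p)=H'(\vec q)\notin C\}$$
is meager. It belongs to $N_\xi$, so it does not contain $(\vec u,\vec v)$. Thus $z\in C\subseteq N_\xi$, which proves the claim.

Taking $h'$ to be the identity shows that each $T_n$ satisfies the hypothesis of Proposition 6.1. Let $U_n$ be the resulting ultrafilter. By CH, every set guessed by $U_n$ is covered by countably many Borel images of powers of $T_n$. The claim now gives the result. ∎

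### Remaining questions

Under CH, the ultrafilters of Theorem A guess only countable sets. I do not know whether ZFC alone gives a nonprincipal ultrafilter that fails $\diamondsuit^-_{\aleph_1}$. I also do not know whether $\mathfrak U^p=\mathfrak U^-$ implies (Cont).
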